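\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{{\rm d}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\He}{\operatorname{He}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title{Sharp Limits for Learning Patterns at Unknown Locations and Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a database of $n$ noisy images, time series or tensors, each of which contains the same unknown pattern at its own arbitrary location and scale.
The known guarantee for multiscale scan statistics in this setting covers detection only, requires a finite dictionary, and needs a signal strong enough to be found in a single tensor.
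We determine when the pattern can be learned, and how accurately.
First, detection and learning have one sharp boundary, which is the same for every totally bounded dictionary, finite or infinite.
It lies below the single-tensor threshold: with $N$ possible locations, $\sqrt N$ tensors halve the required amplitude.
Second, we find the minimax error above this boundary over Sobolev classes of smoothness $s$ in dimension $d$.
At amplitude $\mu$, the error is that of perfectly aligned data until $n$ reaches $\mu^{2s+d-2}$.
It then saturates, and further tensors help only logarithmically, whatever the method.
Our bounds match up to constants when $\mu\ge\sqrt{\log n}\,\log\log n$, and up to powers of $\log\log n$ otherwise.
The upper bound is attained by an explicit average of windows, with weights that deconvolve the alignment error.
\end{abstract}

\section{Introduction}

Many data sets consist of repeated noisy views of an object that nobody has seen clearly.
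A hyperspectral archive may hold many images of one kind of plume, a longitudinal study holds one growth curve per child, and electron micrographs hold many copies of one molecule.
The object appears at a different place in each view, and often at a different size.
Detection asks whether the database contains anything besides noise.
Learning asks what the recurring pattern looks like.
If every copy can be located precisely, then both questions are answered by aligning the copies and averaging.
This paper is about what remains possible when the copies can be located only roughly, or not at all.

For one tensor and a known pattern, the standard tool is the multiscale scan statistic, which correlates the data with all translates and dilates of the pattern and reports a standardized maximum.
Its theory is well developed \cite{DS01,ADH05,CW13,PWM18,DatS}.
In unit white noise, a pattern of $L_2$ norm $\mu$ that may occupy any of $N$ disjoint locations is detectable when $\mu$ exceeds $\sqrt{2\log N}$, and is not detectable below that level.
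We call such a pattern \emph{visible} when it is above this threshold.

Sharpnack \cite{Sha18} posed the problem for a database, with the pattern unknown and with a new location and scale in each tensor.
He averaged the scan statistic over the database, maximized it over a finite dictionary, and proved that the resulting test is asymptotically powerful for visible patterns.
Three questions were left.
The extension to infinite dictionaries was stated as an open problem.
The required amplitude does not decrease with $n$, and there was no lower bound to say whether it should.
Finally, the guarantees concern the test, and say nothing about the distance between the selected pattern and the true one.

The estimation problem has a long history as the shape invariant model \cite{LSM72,KE95}, where the domain is bounded and the curves are usually assumed easy to align.
For shifted curves, Bigot and Gendre \cite{BGe13} obtained the minimax rate when the number of curves is small relative to the number of sampling points.
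Bigot and Gadat \cite{BGa10} treated shifts with a known smooth law, and Bontemps and Gadat \cite{BoG14} obtained logarithmic bounds at a fixed noise level.
Multi-reference alignment concerns uniformly random cyclic shifts of a finite-dimensional signal.
There, gaps in the spectrum are known to make estimation hard \cite{BNR20}, and the sample complexity changes at the visibility threshold \cite{RBO21}.
For band-limited signals without such gaps, Dou, Fan and Zhou \cite{DFZ24} found the minimax rates at high and at low noise.
Moment methods can recover generic patterns that are not visible \cite{BBL19,LSSY26}, and they have been adapted to random dilations \cite{HL21}.
We know of no earlier minimax theory that allows arbitrary locations and scales, or that connects the low-noise and high-noise regimes for a nonparametric class.

\subsection{Contributions}

We answer all three questions in Gaussian white noise.
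Write $\mu^2=2r\log N$, so that the pattern is visible when $r>1$.
Theorem \ref{thm:boundary} shows that $N^{\zeta(r)+o(1)}$ tensors are necessary and sufficient, both for detection and for learning, where
\begin{equation}\label{eq:zeta}
\zeta(r)=\begin{cases}
1-2r, & 0<r\le 1/3,\\
(1-r)^2/(4r), & 1/3\le r\le 1,\\
0, & r\ge1.
\end{cases}
\end{equation}
This holds for every totally bounded dictionary.
At the level of this exponent, an infinite dictionary costs no more than a known pattern.

Our main result, Theorem \ref{thm:main}, gives the accuracy of learning above this boundary.
For patterns with $s$ derivatives in dimension $d$, put $p=2s+d-2$.
The minimax $L_2$ error is $K^{-s}$, where the attainable resolution $K$ is
\begin{equation}\label{eq:K}
K=\begin{cases}
(n\mu^2)^{1/(2s+d)}, & n\le\mu^{p},\\
\mu\sqrt{\log(en/\mu^{p})}, & \mu^{p}< n\le e^{\mu^2},\\
\log n, & n> e^{\mu^2}.
\end{cases}
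\end{equation}
This is exact up to constants when $\mu\ge\sqrt{\log n}\,\log\log n$.
In the remaining range our bounds differ by a power of $\log\log n$, and we have not closed that gap.
The first line of \eqref{eq:K} is the classical rate for aligned data.
The other two show that unknown alignment imposes a resolution limit which more data can barely move.
Electron microscopists know that alignment errors blur an average \cite{Jen01}.
Our lower bound shows that, in the worst case over patterns, no method escapes this blur by more than the factors in \eqref{eq:K}.

Several ingredients are borrowed.
The curve \eqref{eq:zeta} is the sparse mixture boundary of Ingster \cite{Ing97} and Donoho and Jin \cite{DJ04} in a different parametrization, and our proof of impossibility below it is the standard one.
Our estimator adapts the deconvolution kernels of errors-in-variables regression \cite{SC90,FT93}, with the misalignment of a window in the role of the noisy covariate.
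Hermite polynomial estimators and moment-matching priors are standard in functional estimation \cite{CL11}.

Section \ref{sec:method} describes the model and the estimator.
Section \ref{sec:decon} bounds the error of the deconvolved average, Section \ref{sec:main} states and assembles the main theorems, and Section \ref{sec:lower} proves the lower bounds.

\section{Method and Model}
\label{sec:method}

\subsection{Continuous model}

Fix $d\ge1$, and let $\Omega=[-1,1]^d$ and $\Omega_L=[-L,L]^d$ with $L\ge2$.
We write $\|\cdot\|$ for the $L_2(\R^d)$ norm.
A \emph{pattern} is a function $f$ with $\|f\|=1$ that is supported in $\Omega$, and a \emph{dictionary} $\cF$ is a set of patterns.
For $\gamma=(t,h)\in\R^d\times(0,\infty)^d$, let
\[
U_\gamma f(x)=h_\bullet^{-1/2}f\big((x-t)/h\big),\qquad h_\bullet=\textstyle\prod_j h_j,
\]
where vector operations are coordinatewise.
The operators $U_\gamma$ are unitary, and $U_\gamma U_{\gamma'}=U_{\gamma\gamma'}$ for the group law $(t,h)(t',h')=(t+ht',hh')$.
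All integrals over the group use the left-invariant measure $\dd\gamma=\dd t\,\dd h/h_\bullet^2$.
When a group element is called $\xi$, we identify it with $(t,\log h)\in\R^m$, where $m=2d$.
The identity is then $\xi=0$.

As in \cite{Sha18}, the allowed locations and scales are $\cD=\{(t,h):1\le h_j<L,\ |t_j|\le L-h_j\}$.
We observe $X^1,\dots,X^n$ on $\Omega_L$, where
\begin{align*}
H_0&:\ \dd X^i=\dd W^i,\\
H_1&:\ \dd X^i=\mu\,U_{\gamma_i}f\,\dd x+\dd W^i\quad\text{for some } f\in\cF \text{ and }\gamma_1,\dots,\gamma_n\in\cD .
\end{align*}
The $W^i$ are independent Gaussian white noises, and $\mu$ is known.
Nothing is assumed about the $\gamma_i$.
We write $X^i(g)=\int g\,\dd X^i$.
We also extend each $X^i$ to $\R^d$ by independent white noise, which gives an equivalent experiment.

A pattern is identifiable only up to location and scale, so the loss is the pseudometric
\[
\rho(f,g)=\inf_\gamma\|f-U_\gamma g\| .
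\]
For an integer $s\ge2$, let $\cF_s$ be the set of patterns with Sobolev norm $\|f\|_{H^s(\R^d)}\le R$.
The \emph{minimax error} $\epsilon^*$ is the infimum of all $\epsilon$ for which some estimator satisfies $\Prob\{\rho(\hat f,f)>\epsilon\}\le1/4$ for all $f\in\cF_s$ and all $\gamma_1,\dots,\gamma_n\in\cD$.

Let $N=L^d$ and $r=\mu^2/(2\log N)$, and fix a margin $\eta\in(0,1)$.
We say that $(n,L,\mu)$ is \emph{above the boundary} if
\begin{equation}\label{eq:B}
\mu\ge1,\quad\text{and either}\quad r\ge1+\eta\quad\text{or}\quad n\ge N^{\zeta(r)+\eta}. \tag{B}
\end{equation}
Unless stated otherwise, limits are taken as $n\to\infty$, uniformly over such triples.
Constants $c,C>0$ may change from line to line.
They never depend on $n$, $L$, $\mu$, the $\gamma_i$ or the true pattern.

\subsection{Pooled scan statistic}

Our tuning depends on which of three regimes holds:
\begin{center}
\begin{tabular}{rl}
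I (visible pattern): & $r\ge1+\eta$ and $\log n\le\mu^2$;\\
II (faint pattern): & $\eta/4\le r\le2$ and $N^{\zeta(r)+\eta}\le n\le N^4$;\\
III (very large database): & $n\ge N^{1+\eta/2}$ and $\log n\ge\mu^2$.
\end{tabular}
\end{center}
These cover \eqref{eq:B}.
Indeed, if $r\ge1+\eta$ then I or III holds.
Otherwise $n\ge N^{\zeta(r)+\eta}$, and III holds when $r<\eta/4$ or $n>N^4$, while II holds in the remaining case.
We use the first regime that applies.
Given a small constant $\beta>0$, we define a sharpness $\Lambda$, a bandwidth $k$ and a threshold $\tau$ as follows.
\begin{center}
\begin{tabular}{c|ccc}
 & $\Lambda$ & $k$ & $\tau$\\ \hline
I & $\mu^2$ & $\max\{\mu,K/2\}$ & $(1-2\beta)\mu$\\
II & $\mu^2$ & $\sqrt{\eta/32}\,\mu^2$ & $\mu\max\{1,\min\{2,(1+r)/(2r)\}\}$\\
III & $\lfloor \eta\log n/(12\log\log n)\rfloor$ & $\Lambda/e^2$ & not used
\end{tabular}
\end{center}
In every regime $\Lambda\to\infty$, $k\ge\sqrt\Lambda$ for large $n$, and $k,K,\log L\le C\Lambda^2$.
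Hence a factor $e^{-c\Lambda}$ absorbs any fixed power of these quantities.
In regime II we have $K\asymp k\asymp\log n\asymp\log L$.

We replace the maximum in the scan statistic by an integral.
Let $\phi$ and $\bar\Phi$ be the standard normal density and upper tail, and let $Z$ denote a standard normal variable or vector.
In regimes I and II, the activation function is
\[
A(z)=\mathbf 1\{z>\tau\}-\bar\Phi(\tau)-\phi(\tau)z .
\]
A window whose correlation with the signal is $\chi\in[-1,1]$ has mean activation $a(\chi)=\E A(\mu\chi+Z)$.
The two subtracted terms make $a(0)=a'(0)=0$.
In regime III we instead prescribe
\[
a(\chi)=\chi^2\big((1+\chi)/2\big)^\Lambda,
\]
and obtain $A$ by replacing each monomial $\chi^j$ with $\He_j(z)/\mu^j$.
Here $\He_j$ is the Hermite polynomial, which satisfies $\E\He_j(x+Z)=x^j$.

For a large constant $C_0$, put $\Omega^*=C_0\Omega$ and $\cD^+=\{(t,h):|t_j|\le C_0L,\ 1/C_0\le h_j\le C_0L\}$.
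The \emph{pooled scan statistic} of a template $g$ with $\|g\|=1$ is
\[
S(g)=\frac1n\sum_{i=1}^n\int_{\cD^+}A\big(X^i(U_\gamma g)\big)\,\dd\gamma .
\]
Maximizing $S$ over a fixed finite net will give a test and a rough template.

\subsection{Deconvolved average}

The second step turns a rough template into a rate-optimal estimate.
Let $\cK$ be the set of unit vectors supported in $2\Omega$ with $H^2$ norm at most $2R$.
For $g\in\cK$, let $T_g$ be the span of the derivatives $\partial_{\xi_j}U_\xi g|_{\xi=0}$, $j\le m$.
This is the tangent space to the orbit of $g$.
It is orthogonal to $g$, and Lemma \ref{lem:orbit} shows that it has dimension $m$.
Choose an orthonormal basis $e_1,\dots,e_m$ of $T_g$ and let $P_gf=(\langle f,e_j\rangle)_{j\le m}$.

Take the piecewise polynomials of degree less than $s$ on a grid of mesh $\asymp1/K$ in $\Omega^*$, and add $g$ and $T_g$ to this space.
Let $E$ be the orthogonal complement of $g$ and $T_g$ within the result.
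Then $\dim E\le CK^d$.
Let $(\psi_l)$ be an orthonormal basis of $E$, and let $\Pi$ be the projection onto $E$.
In tensor $i$ and window $\gamma$ we compute
\[
Z_0=X^i(U_\gamma g),\qquad Z_T=\big(X^i(U_\gamma e_j)\big)_{j\le m},\qquad Z_E=\sum_l X^i(U_\gamma\psi_l)\,\psi_l .
\]
These three are independent.
They measure, respectively, the presence of the pattern, the misalignment of the window, and the correction that the template needs.

Fix an even, real $\hat\kappa\in C_c^\infty(\R^m)$ that is supported in the unit ball and equals $1$ near $0$.
Let $\kappa(y)=(2\pi)^{-m}\int\hat\kappa(\omega)e^{{\rm i}\langle\omega,y\rangle}\dd\omega$ and $\kappa_k(y)=k^m\kappa(ky)$.
Then $\kappa$ is a Schwartz function, and $\int\kappa_kQ=Q(0)$ for every polynomial $Q$.
We need a weight $B$ whose mean $b(y)=\E B(\mu y+Z)$ reproduces $\kappa_k$.
In regimes I and II we take
\[
B(z)=(2\pi)^{-m}\int\hat\kappa(\omega/k)\exp\left(\frac{{\rm i}\langle\omega,z\rangle}{\mu}+\frac{|\omega|^2}{2\mu^2}\right)\dd\omega ,
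\]
so that $b=\kappa_k$.
In regime III, we let $b$ be the Taylor polynomial of $\kappa_k$ of degree $\Lambda$ at $0$, and obtain $B$ by the Hermite substitution in each coordinate.
Now set
\[
M_0=\frac1n\sum_{i=1}^n\int_{\cD^+}A(Z_0)B(Z_T)\,\dd\gamma,\qquad
M_1=\frac1{n\mu}\sum_{i=1}^n\int_{\cD^+}A(Z_0)B(Z_T)Z_E\,\dd\gamma .
\]
The \emph{deconvolved average} is
\[
\hat f_g=\big(1-\|\hat v\|^2\big)_+^{1/2}\,g+\hat v,\qquad\text{where }\hat v=M_1/M_0 .
\]
It never estimates any $\gamma_i$, and it involves no optimization over the dictionary.

\section{An error bound for deconvolved averages}
\label{sec:decon}

We need three lemmas, whose proofs are in Appendix \ref{app:rest}.
The first says that $P_g$ provides coordinates along any orbit that passes near $g$.

\begin{lemma}\label{lem:orbit}
(a) If $\mathcal A\subset L_2$ is totally bounded, then $\sup_{f,g\in\mathcal A}|\langle f,U_\xi g\rangle|\to0$ as $|\xi|\to\infty$.

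There are $c_0,r_0,\epsilon_0\in(0,1)$ and $C$, depending only on $d$ and $R$, such that the following hold for all $g\in\cK$.

(b) $\dim T_g=m$, and $\|U_\xi g-g\|\ge c_0\min\{|\xi|,1\}$ for all $\xi$.

(c) Let $\|f\|=1$, $\|f-g\|\le\epsilon_0$ and $y(\xi)=P_gU_\xi^{-1}f$.
If $|\xi|,|\xi'|\le r_0$, then $\langle f,U_\xi g\rangle\ge1/2$ and $|y(\xi)-y(\xi')|\ge c_0|\xi-\xi'|/2$.

(d) If $f,f'\in\cK$ are within $\epsilon_0$ of $g$, then $\|f-f'\|\le C\big(\rho(f,f')+|P_gf|+|P_gf'|\big)$.
\end{lemma}

The second lemma controls integrals over all locations and scales.
For a random vector $Y$ we write $\Var Y=\E\|Y-\E Y\|^2$.

\begin{lemma}\label{lem:windows}
Let $f$ and $g$ belong to a fixed totally bounded set of unit vectors supported in $\Omega^*$.
Let $X$ have signal $\mu U_{\gamma_0}f$, and put $\chi(\gamma)=\langle U_{\gamma_0}f,U_\gamma g\rangle$.

(a) $\int_{\cD^+}\chi(\gamma)^2\dd\gamma\le C(\log L)^d$.

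(b) Let $Y_\gamma$ be random vectors such that $Y_{(t,h)}$ depends only on $X$ in $t+h\Omega^*$.
For any measurable $\mathcal A\subset\cD^+$,
\[
\Var\int_{\mathcal A}Y_\gamma\,\dd\gamma\le C\sup_{\gamma\in\mathcal A}\E\|Y_\gamma\|^2+CN(\log L)^d\sup_{\gamma\in\mathcal A,\ |\chi(\gamma)|\le\beta}\E\|Y_\gamma\|^2 .
\]
The same bound holds under $H_0$, with $\chi\equiv0$.
\end{lemma}

The third lemma collects the properties of the weights.
Define $a_*=a(1-\beta)$, $\sigma^2(\chi)=\E A(\mu\chi+Z)^2$ and
\[
\cV(u)=\sup_{-1\le\chi\le u}\sigma^2(\chi)+N(\log L)^d\sup_{|\chi|\le\beta}\sigma^2(\chi).
\]

\begin{lemma}\label{lem:weights}
Let $\beta\le\eta/80$. There is $c>0$ such that the following hold for large $n$.

(a) The function $a$ is nonnegative on $[-1,1]$ and increasing on $[0,1]$.
For $-1\le\chi\le1-3\beta$, we have $a(\chi)\le\chi^2e^{-c\Lambda}a_*$.

(b) In regime I, $|a(\chi)-1|\le e^{-c\Lambda}$ for $1-3\beta/2\le\chi\le1$.
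In regimes II and III, $|a^{(j)}|\le C_j\Lambda^ja$ on $[1/2,1]$ for every $j$.

(c) $|b(y)-\kappa_k(y)|\le e^{-c\Lambda}$ for $|y|\le1$.

(d) In regime I, $\cV(1)\le C$, $\cV(1-3\beta)\le e^{-c\Lambda}$, and
\[
\big(\E B(\mu y+Z)^2\big)^{1/2}\le C\mu^me^{k^2/\mu^2}(1+\mu|y|)^{-m-2}.
\]
In regimes II and III, $\cV(1)\big(1+\sup_{|y|\le1}\E B(\mu y+Z)^2\big)\le n^{1-c}a_*^2$.
\end{lemma}

Let $\epsilon_n=K^{-s}$ in regimes I and II, and $\epsilon_n=(K/\log\log n)^{-s}$ in regime III.
The next theorem shows that a template of constant accuracy is enough to reach this error in one step.

\begin{theorem}\label{thm:decon}
There is $\beta_0>0$, depending on $d$, $R$ and $\eta$, with the following property.
Fix $\beta\le\beta_0$, $\alpha>0$ and an infinitely differentiable $g\in\cK$.
Then there is $C$ such that, for large $n$, under \eqref{eq:B} and $H_1$,
\[
\Prob\{\rho(\hat f_g,f)>C\epsilon_n\}\le\alpha
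\]
for every $f\in\cF_s$ with $\rho(f,g)^2\le2\beta$.
\end{theorem}

\noindent
{\bf Proof Sketch.}
Choose the representative $f$ of the true orbit that is closest to $g$, so that $P_gf=0$.
The window $\gamma_i\xi$ sees the misaligned pattern $U_\xi^{-1}f$, and by independence its mean contribution to $M_1$ is
\[
a\big(\langle f,U_\xi g\rangle\big)\;b\big(y(\xi)\big)\;\Pi U_\xi^{-1}f .
\]
Left invariance removes the unknown $\gamma_i$ from the integral of this expression.
The factor $a$ suppresses windows that are far from the pattern.
For the others, $y(\xi)$ is a smooth change of variables, so the integral is a kernel average of the $C^s$ map $\xi\mapsto \Pi U_\xi^{-1}f$ at bandwidth $1/k$.
Its bias is $O(k^{-s})$.

The misalignment $y(\xi)$ is observed with noise of size $1/\mu$.
Resolving it to $1/k$ multiplies the standard deviation by $e^{O(k^2/\mu^2)}$, which is the source of the second line of \eqref{eq:K}.
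Since $|y|\le1$, polynomials do the same job at cost $k^{O(k)}$, which gives the third line.
When the pattern is faint, the empty windows multiply the variance by $N^{\zeta(r)}$, up to a small power of $N$, and the margin in \eqref{eq:B} pays for this.
Appendix \ref{app:decon} has the complete proof.

\section{Error guarantees for learning patterns}
\label{sec:main}

We first show that the pooled scan statistic detects the pattern and finds a rough template.
No smoothness is needed for this.

\begin{proposition}\label{prop:pilot}
Let $\cF$ be totally bounded and $\beta\le\eta/80$.
Let $\mathcal N$ be a finite set of unit vectors supported in $2\Omega$, such that each $f\in\cF$ is within $\sqrt{\beta/2}$ of a member of $\mathcal N$.
Let $\hat g$ maximize $S$ over $\mathcal N$.
There is $c_1>0$ such that, under \eqref{eq:B},
\[
\Prob_{H_0}\{S(\hat g)>c_1a_*\}\to0,\qquad
\inf_{H_1}\Prob\{S(\hat g)>c_1a_*\text{ and }\rho(\hat g,f)^2\le6\beta\}\to1 .
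\]
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:windows}(b) and \ref{lem:weights}(b),(d), we have $\Var S(g)\le C\cV(1)/n=o(a_*^2)$ under both hypotheses.
The net is finite, so it is enough to compare means.
Under $H_0$, $\E S(g)=0$.

Under $H_1$, choose $g\in\mathcal N$ with $\|f-g\|\le\sqrt{\beta/2}$.
The map $\xi\mapsto U_\xi g$ is continuous, so the set of $|\xi|\le1$ with $\|U_\xi g-g\|\le\sqrt{\beta/2}$ has measure at least some $2c_1>0$, for every member of $\mathcal N$.
For these $\xi$ we have $\langle f,U_\xi g\rangle\ge1-\beta$, and $\gamma_i\xi\in\cD^+$ if $C_0$ is large.
Lemma \ref{lem:weights}(a) gives $\E S(g)\ge2c_1a_*$.
On the other hand, if $\rho(g',f)^2>6\beta$, then every window has correlation less than $1-3\beta$.
Lemmas \ref{lem:weights}(a) and \ref{lem:windows}(a) then give $\E S(g')\le C(\log L)^de^{-c\Lambda}a_*=o(a_*)$.
\end{proof}

\begin{theorem}[The boundary]\label{thm:boundary}
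Let $\cF$ be any totally bounded dictionary, and let $\eta\in(0,1)$.

(a) Suppose that $n\to\infty$ and \eqref{eq:B} holds.
There is a test whose type 1 and worst-case type 2 errors tend to $0$.
There is also an estimator with $\rho(\hat f,f)\to0$ in probability, uniformly over $H_1$.

(b) Suppose that $L\to\infty$ and $n\le N^{\zeta(r)-\eta}$.
For every test, the two errors sum to at least $1-o(1)$, even if $\cF$ contains one pattern.
If $\cF$ contains two patterns at distance $\rho=\delta>0$, then every estimator has error at least $\delta/2$ with worst-case probability at least $1/2-o(1)$.
\end{theorem}

\begin{proof}
For (a), apply Proposition \ref{prop:pilot} with each fixed $\beta$, and then let $\beta\to0$ slowly enough.
Part (b) follows from Proposition \ref{prop:below} below.
\end{proof}

By the Kolmogorov--Riesz theorem, the class of \emph{all} patterns satisfying the average H\"older condition of \cite{PWM18,Sha18}, with given constants, is totally bounded.
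So Theorem \ref{thm:boundary} covers that entire infinite dictionary.
At the finest scale, the condition in \cite{Sha18} is $r>1$ to first order, for every $n$.
With $n=N^\theta$, the true threshold is $r=(\sqrt{1+\theta}-\sqrt\theta)^2$ for $0<\theta\le1/3$, and $r=(1-\theta)/2$ for $1/3\le\theta<1$.

\begin{theorem}[The minimax error]\label{thm:main}
Let $s\ge2$ be an integer, $R\ge R_0(s,d)$ and $\eta\in(0,1)$.
There are $c$, $C$ and $n_0$, depending only on $s,d,R,\eta$, such that whenever $n\ge n_0$ and \eqref{eq:B} holds,
\[
c\,(K\log\log n)^{-s}\le\epsilon^*\le C\,(K/\log\log n)^{-s},
\]
where $K$ is given by \eqref{eq:K}.
In regimes I and II, the upper bound improves to $CK^{-s}$.
If $\mu\ge\sqrt{\log n}\,\log\log n$, then
\[
cK^{-s}\le\epsilon^*\le CK^{-s}.
\]
\end{theorem}

\begin{proof}
Fix $\beta\le\min\{\beta_0,\eta/80\}$.
By mollifying and normalizing, we find a finite set $\mathcal N\subset\cK$ of infinitely differentiable functions that approximates $\cF_s$ to within $\sqrt{\beta/6}$.
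Proposition \ref{prop:pilot}, applied with $\beta/3$, gives $\hat g\in\mathcal N$ with $\rho(\hat g,f)^2\le2\beta$ with probability tending to $1$.
Apply Theorem \ref{thm:decon} with $\alpha=1/(8|\mathcal N|)$ to each $g\in\mathcal N$ that satisfies $\rho(g,f)^2\le2\beta$.
By a union bound, $\rho(\hat f_{\hat g},f)\le C\epsilon_n$ with probability at least $3/4$.
This proves the upper bounds, since $\mu\ge\sqrt{\log n}\log\log n$ excludes regime III.

If $n\le\mu^{p+1}$, then Proposition \ref{prop:fano} gives $\epsilon^*\ge cK^{-s}$.
Otherwise $\log(n/\mu^p)\ge(\log n)/(p+1)$, so $\mu\sqrt{\log n}+\log n\le CK$, and Proposition \ref{prop:twopoint} gives $\epsilon^*\ge c(K\log\log n)^{-s}$.
If also $\mu\ge\sqrt{\log n}\log\log n$, then $\log n\log\log n\le\mu\sqrt{\log n}$, and the same proposition gives $\epsilon^*\ge cK^{-s}$.
\end{proof}

Three cases illustrate the theorem.
When $L$ is fixed and $\mu\to\infty$, we have the shape invariant model with unknown shifts and dilations.
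Alignment is then free, in order of magnitude, if and only if $n=O(\mu^{2s+d-2})$.
When $\mu^2\asymp\log L$ and $n$ is a power of $L$ above the boundary, the error is $(\log L)^{-s}$ up to $\log\log$ factors, whether or not the pattern is visible.
So visibility determines how many tensors are needed before learning starts, but has almost no effect on the order of the error afterwards.
When $L$ and $\mu$ are both fixed, the error is $(\log n)^{-s+o(1)}$.

\section{Lower bounds}
\label{sec:lower}

All of our lower bounds use only translations, at the finest scale.
Let $\Prob_0$ be the law of one tensor under $H_0$.

\begin{proposition}\label{prop:below}
Suppose that $L\to\infty$ and $n\le N^{\zeta(r)-\eta}$.
For any pattern $f$, there is a prior on $(\gamma_i)$ under which the law of the data is at total variation distance $o(1)$ from $\Prob_0^n$.
\end{proposition}

\begin{proof}
Here $r<1$.
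In each tensor, place $f$ independently and uniformly in one of $N_0=\lfloor L\rfloor^d\ge2^{-d}N$ disjoint translates of $\Omega$.
The likelihood ratio of one tensor is $N_0^{-1}\sum_je^{\mu Z_j-\mu^2/2}$, where the $Z_j$ are independent standard normal under $\Prob_0$.
Let $u=\mu(1+r)/(2r)$, so that $\log N=\mu u-\mu^2/2$.
Deleting the terms with $Z_j>u$ removes mass
\[
q=\bar\Phi(u-\mu)\le N^{-(1-r)^2/(4r)}\le N^{-\zeta(r)} .
\]
After renormalization, the remaining law has $\chi^2$ divergence from $\Prob_0$ at most
\[
\frac{e^{\mu^2}\bar\Phi(2\mu-u)}{N_0(1-q)^2}\le CN^{-\zeta(r)} .
\]
For this last inequality, use $\bar\Phi\le1$ when $r\le1/3$, and $\bar\Phi(2\mu-u)\le e^{-(2\mu-u)^2/2}$ when $r\ge1/3$.
The total variation distance for $n$ tensors is therefore at most $nq+\{(1+CN^{-\zeta(r)})^n-1\}^{1/2}\to0$.
\end{proof}

For the resolution limit, we need a base pattern whose translates vary as smoothly as compact support allows.
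We use the classical construction by repeated convolution \cite[Section 1.3]{Hor}.
Fix an even function $g_0\in C^\infty(\R)$ with $0\le g_0\le1$ that equals $1$ on $[-5/8,5/8]$ and vanishes outside $[-7/8,7/8]$.
For an integer $J\ge1$, let $H=\sum_{i\le J}1/i$.
Let $g_J$ be the convolution of $g_0$ with the uniform densities on $[-1/(8iH),1/(8iH)]$, for $i=1,\dots,J$.
The half-widths sum to $1/8$.
Let $f_0$ be the unit vector proportional to $g_J(x_1)\prod_{j\ge2}g_0(x_j)$.
Then $f_0$ is a pattern, it is even in $x_1$, and it is constant on $\Omega/2$.
Its derivatives of any fixed order are bounded uniformly in $J$, and we choose $R_0$ so that $\|f_0\|_{H^s}\le R_0/2$.
Placing one derivative on $g_0$ and one on each of the first $j-1$ uniform densities gives
\begin{equation}\label{eq:derivs}
\|\partial_1^jf_0\|\le C(8H)^{j-1}j!,\qquad1\le j\le J .
\end{equation}
In this section a subscript $t\in\R$ on a function of $x$ denotes translation by $t$ in the first coordinate.

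\begin{lemma}\label{lem:cauchy}
Let $\Gamma(t)=w\cdot(f_0)_t$, where $w$ is a fixed function with $|w|\le2$.
Let $\ell(t)=\exp\{\mu X(\Gamma(t))-\mu^2\|\Gamma(t)\|^2/2\}$.
If $X$ has signal $\mu\Gamma(t)$, then
\[
\big(\E|\ell^{(J)}(t)/\ell(t)|^4\big)^{1/4}\le\big\{C_1(\mu\sqrt J+JH)\big\}^J ,
\]
where $C_1\ge1$ depends only on $d$.
The same bound holds for $\pi(t)=e^{-\mu^2t^2/2}\ell(t)$ in place of $\ell(t)$, if the expectation is also taken over $t\sim N(0,\mu^{-2})$.
\end{lemma}

\begin{proof}
We have $\ell(t+z)/\ell(t)=\exp\{W(q)-\langle q,q\rangle/2\}$, where $q=\mu(\Gamma(t+z)-\Gamma(t))$ and $W$ is the noise.
The $J$th derivative at $z=0$ is unchanged if we replace $q$ by its Taylor polynomial $q(z)$ of degree $J$.
The resulting expression is entire in $z$ when the inner product is extended bilinearly, and its fourth absolute moment is at most $e^{6\|q(z)\|^2}$.
By \eqref{eq:derivs}, $\|q(z)\|\le C\mu|z|$ for complex $|z|\le1/(16H)$.
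Cauchy's formula on the circle of radius $\varrho=\min\{\sqrt J/\mu,1/(16H)\}$ bounds the $L_4$ norm by $J!\,\varrho^{-J}e^{CJ}\le(CJ/\varrho)^J$.
For $\pi$ there is an extra factor $e^{-\mu^2tz-\mu^2z^2/2}$, whose fourth absolute moment is at most $e^{6\mu^2|z|^2}$.
\end{proof}

The next construction gives two patterns that differ in the sign of a fine ripple.
Suitable translates of both lie on a single smooth curve, which the noise prevents us from resolving.

\begin{proposition}\label{prop:twopoint}
For all $L\ge2$, $\mu\ge1$ and $n\ge n_0$,
\[
\epsilon^*\ge c\big(\mu\sqrt{\log n}+\log n\,\log\log n\big)^{-s}.
\]
\end{proposition}

\begin{proof}
Let $J=\lceil\log(4n)\rceil$, $k=2\pi C_1(\mu\sqrt J+JH)$ and $\delta=c_2k^{-s}$, where $c_2$ is a small constant.
Put
\[
f_\pm(x)=\nu^{-1}f_0(x)\,(1\pm\delta\sin kx_1).
\]
Since $f_0$ is even in $x_1$, one constant $\nu\in[1,2]$ normalizes both functions.
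Both belong to $\cF_s$ when $c_2$ is small.
For large $k$ we have $\|f_+-f_-\|\ge c\delta$, while integration by parts gives $|P_{f_0}f_\pm|\le C\delta/k$.
Lemma \ref{lem:orbit}(d) then gives $\rho(f_+,f_-)\ge c\delta$.

Use Lemma \ref{lem:cauchy} with $w(x)=\nu^{-1}(1+\delta\sin kx_1)$, and let $t_j=j\pi/k\in[0,1]$ for $0\le j\le J$.
Then $\Gamma(t_j)=(f_+)_{t_j}$ for even $j$, and $\Gamma(t_j)=(f_-)_{t_j}$ for odd $j$.
For $f_+$, choose the location $t_j$ with probability $2^{1-J}\binom Jj$ among the even $j$.
For $f_-$, do the same among the odd $j$.
The two mixture densities with respect to $\Prob_0$ differ by $2^{1-J}\sum_j(-1)^j\binom Jj\ell(t_j)$.
Up to sign, this is $2^{1-J}(\pi/k)^J$ times an average of $\ell^{(J)}$.
By the lemma, the total variation distance for one tensor is at most
\[
\left(\frac{\pi C_1(\mu\sqrt J+JH)}{2k}\right)^J=4^{-J}\le\frac1{4n}.
\]
With independent locations, the distance for $n$ tensors is at most $1/4$.
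Every estimator therefore has error at least $\rho(f_+,f_-)/2$ with probability at least $3/8$ under one of the two mixtures.
Since $H\le1+\log J$, this is the claim.
\end{proof}

Two hypotheses are not enough for the first line of \eqref{eq:K}, or for the transition to the second.
For these we use many ripples at once.

\begin{proposition}\label{prop:fano}
If $L\ge2$ and $n_0\le n\le\mu^{p+1}$, then $\epsilon^*\ge cK^{-s}$.
\end{proposition}

\begin{proof}
Here $\mu\to\infty$ as $n\to\infty$.
Put $\bar n=n/\mu^p\le\mu$.
If $\bar n\le e$, let $J=1$ and $k=(n\mu^2)^{1/(2s+d)}$.
Otherwise let $J=\lceil\log\bar n\rceil$ and $k=2eC_1\mu\sqrt J$.
In both cases $k\asymp K$.
Let $\delta=c_2k^{-s}$ with $c_2$ small.

Fix a nonzero $w_0\in C_c^\infty((0,1)^d)$ with $\int w_0=0$, and let $w=\sum_{j=0}^J(-1)^j\binom Jj(w_0)_j$.
The summands have disjoint supports, so $\|w\|\ge\|w_0\|$ and $\|w\|_{H^s}\le C\|w\|$.
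Moreover $w=\partial_1^J\tilde w$, where $\tilde w$ is $w_0$ convolved $J$ times with $\mathbf 1_{[0,1]}$ in $x_1$.
Thus $\|\tilde w\|\le\|w\|$ and $\int\tilde w=0$.
Shrink the box $[0,J+1]\times[0,1]^{d-1}$, which supports both functions, by the factor $k$.
We can place $M\ge ck^d/J$ disjoint copies of it in $\Omega/2$.
Put the shrunken $w$ in each copy with a sign $\omega_l=\pm1$, and rescale the sum to obtain $v=v_\omega$ with $\|v\|=\delta$.
Then
\[
\|v\|_{H^s}\le Ck^s\delta,\qquad v=\partial_1^J\tilde v,\qquad\|\tilde v\|\le k^{-J}\delta .
\]
The function $f_0$ and all elements of $T_{f_0}$ are constant on $\Omega/2$, so they are orthogonal to $v$ and $\tilde v$.
Hence $f_\omega=\sqrt{1-\delta^2}f_0+v_\omega$ belongs to $\cF_s$, and $P_{f_0}f_\omega=0$.
The Varshamov--Gilbert bound \cite[Lemma 2.9]{Tsy} and Lemma \ref{lem:orbit}(d) give $2^{M/8}$ of these patterns with pairwise distances $\rho\ge c\delta$.

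Translate each tensor independently by $t\sim N(0,\mu^{-2})$, working on $\R^d$.
Let $\Prob_\omega$ be the resulting law of one tensor, and let $\mathbb Q$ be the law obtained with $v=0$ and the same $\delta$.
We claim that
\begin{equation}\label{eq:KL}
n\,{\rm KL}(\Prob_\omega\|\mathbb Q)\le Cc_2^2M .
\end{equation}
When $\bar n\le e$, this follows from the convexity bound ${\rm KL}\le\mu^2\delta^2/2$.

When $\bar n>e$, work under the joint law of $(t,X)$ that defines $\mathbb Q$.
Given $t$, the variables $X(v_t)$ and $X(\tilde v_t)$ are centered normal.
We have
\[
\frac{\dd\Prob_\omega}{\dd\mathbb Q}=\E\big[e^{\mu X(v_t)-\mu^2\delta^2/2}\,\big|\,X\big].
\]
The exponential equals $1+\mu X(v_t)$ plus a remainder whose second moment is $e^{\mu^2\delta^2}-1-\mu^2\delta^2\le\mu^4\delta^4$.
The posterior density of $t$ is proportional to the function $\pi$ of Lemma \ref{lem:cauchy}, with the constant multiplier $\sqrt{1-\delta^2}$.
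Since $v_t=(-1)^J\partial_t^J\tilde v_t$, integrating by parts $J$ times gives
\[
\E[X(v_t)\,|\,X]=\E\left[\frac{\pi^{(J)}(t)}{\pi(t)}X(\tilde v_t)\,\Big|\,X\right].
\]
The boundary terms vanish because of the Gaussian factor in $\pi$.
For large $\mu$ we have $JH\le\mu\sqrt J$.
By the lemma and the Cauchy--Schwarz inequality, the second moment of the last display is then at most $\sqrt3\,\delta^2(2C_1\mu\sqrt J/k)^{2J}\le\sqrt3\,\delta^2\bar n^{-2}$.
Also $\mu^2\delta^2\le\mu^{-2}\le\bar n^{-2}$, because $s\ge2$ and $k\ge\mu$.
Hence ${\rm KL}\le\chi^2(\Prob_\omega\|\mathbb Q)\le C\mu^2\delta^2\bar n^{-2}$, and
\[
n\,{\rm KL}\le Cc_2^2\,\mu^{2s+d}k^{-2s}/\bar n\le Cc_2^2k^d/J .
\]
This proves \eqref{eq:KL}.

For small $c_2$, Fano's inequality shows that every estimator has error at least $c\delta$ with average probability at least $1/2$.
All the translations lie in $[-1,1]$, and so are allowed, except with probability at most $2ne^{-\mu^2/2}\to0$.
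\end{proof}

\section{Conclusions}

We have determined when a pattern can be detected and learned from a database in which its location and scale vary arbitrarily.
Both tasks become possible at the same boundary, for every totally bounded dictionary, and this can happen far below the amplitude at which any one copy is visible.
Above the boundary, a pooled scan followed by one deconvolved average attains the minimax error over Sobolev classes, up to the factors in Theorem \ref{thm:main}.
That error follows the classical rate up to $\mu^{2s+d-2}$ tensors and improves only logarithmically afterwards.

Several questions remain.
We have not determined the power of $\log\log n$ when $\mu<\sqrt{\log n}\log\log n$.
Our procedures use Gaussian noise and known $\mu$, $s$ and $R$.
They are tuned to the finest scale and, unlike scale-corrected scans, they do not adapt to coarser ones.
Finally, the resolution limit is a worst-case statement, produced by patterns with very little energy at intermediate frequencies.
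Patterns with a fuller spectrum can be easier \cite{DFZ24}, and it would be valuable to know the optimal error at each individual pattern.

\begin{thebibliography}{99}
\small
\bibitem{ADH05} E. Arias-Castro, D. Donoho and X. Huo. Near-optimal detection of geometric objects by fast multiscale methods. \emph{IEEE Trans. Inform. Theory}, 51, 2005.
\bibitem{BNR20} A. Bandeira, J. Niles-Weed and P. Rigollet. Optimal rates of estimation for multi-reference alignment. \emph{Math. Stat. Learn.}, 2, 2020.
\bibitem{BBL19} T. Bendory, N. Boumal, W. Leeb, E. Levin and A. Singer. Multi-target detection with application to cryo-electron microscopy. \emph{Inverse Problems}, 35, 2019.
\bibitem{BGa10} J. Bigot and S. Gadat. A deconvolution approach to estimation of a common shape in a shifted curves model. \emph{Ann. Statist.}, 38, 2010.
\bibitem{BGe13} J. Bigot and X. Gendre. Minimax properties of Fr\'echet means of discretely sampled curves. \emph{Ann. Statist.}, 41, 2013.
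\bibitem{BoG14} D. Bontemps and S. Gadat. Bayesian methods for the shape invariant model. \emph{Electron. J. Stat.}, 8, 2014.
\bibitem{CL11} T. Cai and M. Low. Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \emph{Ann. Statist.}, 39, 2011.
\bibitem{CW13} H. P. Chan and G. Walther. Detection with the scan and the average likelihood ratio. \emph{Statist. Sinica}, 23, 2013.
\bibitem{DatS} P. Datta and B. Sen. Optimal inference with a multidimensional multiscale statistic. arXiv:1806.02194.
\bibitem{DJ04} D. Donoho and J. Jin. Higher criticism for detecting sparse heterogeneous mixtures. \emph{Ann. Statist.}, 32, 2004.
\bibitem{DFZ24} Z. Dou, Z. Fan and H. Zhou. Rates of estimation for high-dimensional multi-reference alignment. arXiv:2205.01847.
\bibitem{DS01} L. D\"umbgen and V. Spokoiny. Multiscale testing of qualitative hypotheses. \emph{Ann. Statist.}, 29, 2001.
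\bibitem{FT93} J. Fan and Y. Truong. Nonparametric regression with errors in variables. \emph{Ann. Statist.}, 21, 1993.
\bibitem{HL21} M. Hirn and A. Little. Wavelet invariants for statistically robust multi-reference alignment. \emph{Inf. Inference}, 10, 2021.
\bibitem{Hor} L. H\"ormander. \emph{The Analysis of Linear Partial Differential Operators I}. Springer, 1983.
\bibitem{Ing97} Yu. Ingster. Some problems of hypothesis testing leading to infinitely divisible distributions. \emph{Math. Methods Statist.}, 6, 1997.
\bibitem{Jen01} G. Jensen. Alignment error envelopes for single particle analysis. \emph{J. Struct. Biol.}, 133, 2001.
\bibitem{KE95} A. Kneip and J. Engel. Model estimation in nonlinear regression under shape invariance. \emph{Ann. Statist.}, 23, 1995.
\bibitem{LSM72} W. Lawton, E. Sylvestre and M. Maggio. Self modeling nonlinear regression. \emph{Technometrics}, 14, 1972.
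\bibitem{LSSY26} A. Little, D. Sanz-Alonso, M. Sweeney and R. Yang. Functional multi-target detection via bispectrum inversion. arXiv:2605.31579.
\bibitem{PWM18} K. Proksch, F. Werner and A. Munk. Multiscale scanning in inverse problems. \emph{Ann. Statist.}, 46, 2018.
\bibitem{RBO21} E. Romanov, T. Bendory and O. Ordentlich. Multi-reference alignment in high dimensions: sample complexity and phase transition. arXiv:2007.11482.
\bibitem{Sha18} J. Sharpnack. Learning patterns for detection with multiscale scan statistics. \emph{Conference on Learning Theory}, PMLR 75:950--969, 2018.
\bibitem{SC90} L. Stefanski and R. Carroll. Deconvoluting kernel density estimators. \emph{Statistics}, 21, 1990.
\bibitem{Tsy} A. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
\end{thebibliography}

\appendix

\section{Proof of Theorem \ref{thm:decon}}
\label{app:decon}

Constants in this proof may depend on the fixed template $g$ and on $\beta$.

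\paragraph{Alignment.}
By Lemma \ref{lem:orbit}(a), $\langle f,U_\xi g\rangle$ attains its maximum at some $\xi^*$ in a compact set that depends only on $d$ and $R$.
Replace $f$ by $U_{\xi^*}^{-1}f$ and each $\gamma_i$ by $\gamma_i\xi^*$.
This changes neither the data nor the loss.
The new $f$ has bounded $H^s$ norm.
If $C_0$ is large, it is supported in $\Omega^*$, and $\gamma_i\xi\in\cD^+$ for all $|\xi|\le1$.
Write
\[
\chi(\xi)=\langle f,U_\xi g\rangle,\qquad y(\xi)=P_gU_\xi^{-1}f,\qquad a_0=a(\chi(0)).
\]
Then $\chi$ is maximal at $0$, so $y(0)=0$.
Also $\chi(0)\ge1-\beta$, so $a_0\ge a_*$.
Choose $\beta_0\le\eta/80$ such that $\sqrt{2\beta_0}\le\epsilon_0$ and $c_0r_0-\sqrt{2\beta_0}\ge\sqrt{6\beta_0}$.
Then Lemma \ref{lem:orbit}(c) applies, and Lemma \ref{lem:orbit}(b) gives
\begin{equation}\label{eq:far}
\chi(\xi)\le1-3\beta\qquad\text{for }|\xi|>r_0 .
\end{equation}

In window $\gamma=\gamma_i\xi$ of tensor $i$, the independent variables $Z_0$, $Z_T$ and $Z_E$ have means $\mu\chi(\xi)$, $\mu y(\xi)$ and $\mu\Pi U_\xi^{-1}f$.
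Define
\[
Y^0_\gamma=A(Z_0)B(Z_T),\qquad Y^1_\gamma=Y^0_\gamma\,(Z_E/\mu-\Pi f).
\]
Integrating these over $\cD^+$ and averaging over $i$ gives $M_0$ and $M_1-M_0\Pi f$.
Let $Y_\gamma$ be either of them.
Then $\E Y_\gamma=a(\chi(\xi))\,b(y(\xi))\,F(\xi)$, where $F\equiv1$ or $F(\xi)=\Pi(U_\xi^{-1}f-f)$, respectively.
We have $\|F\|\le2$ everywhere.
On $|\xi|\le r_0$, the derivatives of $F$ up to order $s$ are bounded, because $f$ has bounded support and bounded $H^s$ norm.

\paragraph{Means.}
Since $g$ is infinitely differentiable, $\chi$ and $y$ have bounded derivatives of every order on $|\xi|\le r_0$.
By Lemma \ref{lem:orbit}(c), $y$ is a diffeomorphism on this ball, and its image contains $\{|y|\le r_1\}$ for a constant $r_1>0$.
We decrease $r_1$ so that $\chi\ge1-3\beta/2$ when $|y|\le r_1$.
The inverse $\xi(y)$ also has bounded derivatives.
So does the density $\lambda(y)$ of the invariant measure in the coordinates $y$, and $\lambda(0)\ge c$.
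We claim that, for each tensor,
\begin{equation}\label{eq:mean}
\int_{\cD^+}\E Y_\gamma\,\dd\gamma=a_0\big\{\lambda(0)F(0)+O(k^{-s})\big\}.
\end{equation}

By \eqref{eq:far} and Lemmas \ref{lem:weights}(a),(c) and \ref{lem:windows}(a), the windows with $|\xi|>r_0$ contribute at most $Ck^m(\log L)^de^{-c\Lambda}a_*=O(a_0k^{-s})$.
On $|\xi|\le r_0$ we have $0\le a(\chi(\xi))\le a_0$.
There we may replace $b$ by $\kappa_k$, by Lemma \ref{lem:weights}(c), and discard the region $|y|>r_1$, because $\kappa$ is Schwartz.
Each step costs $O(a_0k^{-s})$.
By left invariance, what remains is
\[
a_0\int_{|y|\le r_1}\kappa_k(y)\,w(y)\,G(y)\,\dd y,\qquad
w(y)=\frac{a(\chi(\xi(y)))}{a_0}\in[0,1],\quad G(y)=\lambda(y)F(\xi(y)).
\]
Taylor's theorem gives $G=Q+O(|y|^s)$, where $Q$ is a polynomial with bounded coefficients and $Q(0)=\lambda(0)F(0)$.

Next we find a polynomial $\tilde Q$ of degree less than $2s$, with coefficients $O(\Lambda^s)$, such that
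\begin{equation}\label{eq:w}
\tilde Q(0)=1,\qquad\int_{|y|\le r_1}|\kappa_k|\,|w-\tilde Q|\,\dd y=O(k^{-s}).
\end{equation}
In regime I we take $\tilde Q=1$ and use Lemma \ref{lem:weights}(b).
In regimes II and III, $k\asymp\Lambda$.
The function $\chi(\xi(y))$ is maximal at $0$, so its gradient is $O(|y|)$.
By the chain rule and Lemma \ref{lem:weights}(b), a derivative of $w$ of order $j$ is bounded by a sum of products.
In each product, a first derivative of $\chi(\xi(y))$ contributes $O(\Lambda|y|)$, and a higher derivative contributes $O(\Lambda)$.
The derivative is therefore $O\big((\sqrt\Lambda+\Lambda|y|)^j\big)$.
Let $\tilde Q$ be the Taylor polynomial of $w$ of degree $2s-1$.
Then $|w-\tilde Q|\le C(\sqrt\Lambda|y|+\Lambda|y|^2)^{2s}$.
The integral of this against $|\kappa_k|$ is $O\big((\sqrt\Lambda/k)^{2s}\big)=O(k^{-s})$, which proves \eqref{eq:w}.

Now $wG=\tilde QQ+(w-\tilde Q)Q+O(|y|^s)$.
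The last two terms contribute $O(k^{-s})$ to the integral.
For the first, $\int_{\R^m}\kappa_k\tilde QQ=Q(0)$.
The part of this integral over $|y|>r_1$ is $O(k^{-s})$, since $\kappa$ is Schwartz and $\Lambda\le k^2$.
This proves \eqref{eq:mean}.

\paragraph{Variances.}
By independence,
\[
\E\|Y^1_\gamma\|^2=\sigma^2(\chi(\xi))\;\E B(\mu y(\xi)+Z)^2\;\big(\mu^{-2}\dim E+\|F(\xi)\|^2\big),
\]
and $\E|Y^0_\gamma|^2$ is the same without the last factor.
In regimes II and III, Lemmas \ref{lem:windows}(b) and \ref{lem:weights}(d) show that $M_0$ and $M_1-M_0\Pi f$ have variance at most $CK^dn^{-c}a_*^2$.
This is $o(a_0^2k^{-2s})$, because $k,K\le C\log n$.

In regime I, $a_0\to1$, and we treat the windows near the pattern separately.
For $|\xi|\le r_0$ we have $|y(\xi)|\ge c_0|\xi|/2$, and $\|F(\xi)\|\le C|\xi|$ in the case of $Y^1$.
By Minkowski's inequality and Lemma \ref{lem:weights}(d), the integral of $Y^1_\gamma$ over these windows has standard deviation at most
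\[
C\mu^me^{k^2/\mu^2}\int_{\R^m}(1+\mu|\xi|)^{-m-2}\left(\frac{K^{d/2}}\mu+|\xi|\right)\dd\xi\le Ce^{k^2/\mu^2}\frac{K^{d/2}}{\mu}.
\]
For $Y^0_\gamma$ the same calculation gives $Ce^{k^2/\mu^2}$.
By \eqref{eq:far} and Lemma \ref{lem:windows}(b), the remaining windows contribute a variance of at most $CK^d\mu^{2m}e^{2k^2/\mu^2}\cV(1-3\beta)$, which is of smaller order.
Put $\bar n=n/\mu^p$.
Our choice of $k$ gives $e^{k^2/\mu^2}\le e\max\{1,\bar n\}^{1/4}$.
Since the tensors are independent, $\Var M_0\le Cn^{-1/2}\to0$, and
\[
\Var(M_1-M_0\Pi f)\le C\max\{1,\bar n\}^{1/2}\frac{K^d}{n\mu^2}\le CK^{-2s}.
\]
The last step uses $n\mu^2=K^{2s+d}$ when $\bar n\le1$.
When $\bar n>1$, it uses $n\mu^2=\bar n\mu^{2s+d}$ and $(K/\mu)^{2s+d}=(\log e\bar n)^{s+d/2}\le C\bar n^{1/2}$.

\paragraph{Conclusion.}
In every regime, $k^{-s}+K^{-s}\le C\epsilon_n$.
By \eqref{eq:mean} and Chebyshev's inequality, with probability at least $1-\alpha$ we have $M_0\ge ca_0$ and $\|M_1-M_0\Pi f\|\le Ca_0\epsilon_n$.
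On this event, $\|\hat v-\Pi f\|\le C\epsilon_n$.

Write $f=\chi(0)g+v$, where $v$ is orthogonal to $g$ and $T_g$, and $\chi(0)=(1-\|v\|^2)^{1/2}\ge1/2$.
Then $\|v-\Pi f\|$ is at most the error of piecewise polynomial approximation of $f$, which is $O(K^{-s})$.
Thus $\|\hat v-v\|\le C\epsilon_n$.
It follows that $|(1-\|\hat v\|^2)_+^{1/2}-\chi(0)|\le C\epsilon_n$ as well, and so $\|\hat f_g-f\|\le C\epsilon_n$. \qed

\section{Remaining proofs}
\label{app:rest}

\begin{proof}[Proof of Lemma \ref{lem:orbit}]
(a) By approximation, it is enough to treat one pair of bounded functions with compact support.
For such a pair, $|\langle f,U_\xi g\rangle|\le C\exp(-\frac12\sum_j|\log h_j|)$, and the inner product vanishes if some $|t_j|>C(1+h_j)$.

(b) The powers of any group element other than the identity leave every compact set.
By (a), no such element fixes $g$.
If a nontrivial linear combination of the $m$ derivatives defining $T_g$ vanished, then $g$ would be fixed by a one-parameter subgroup.
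So the derivatives are linearly independent.
The set $\cK$ is compact in $H^1$, so the matrix formed by these derivatives has smallest singular value at least some $c_0$, uniformly over $\cK$.
The second derivatives of $\xi\mapsto U_\xi g$ are uniformly bounded for $|\xi|\le1$, which gives the lower bound for small $\xi$.
For the other $\xi$ it follows from compactness and (a), after decreasing $c_0$.

(c) The basis vectors $e_j$ are uniformly bounded in $H^1$.
Hence $\partial_{\xi_i}y_j=\langle f,\partial_{\xi_i}U_\xi e_j\rangle$ changes by at most $C\epsilon_0$ when $f$ is replaced by $g$.
For $f=g$ it equals $\langle\partial_{\xi_i}U_\xi^{-1}g,e_j\rangle$, which is within $C|\xi|$ of its value at $0$.
So for small $r_0$ and $\epsilon_0$, the Jacobian of $y$ stays within $c_0/2$ of a fixed matrix whose smallest singular value is at least $c_0$.
This gives the bound on $|y(\xi)-y(\xi')|$.
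The bound on the correlation follows from $\|f-U_\xi g\|\le\epsilon_0+Cr_0$.

(d) Let $\xi$ attain $\|U_\xi^{-1}f-f'\|=\rho(f,f')\le2\epsilon_0$.
Then $\|U_\xi g-g\|\le4\epsilon_0$, so $|\xi|\le r_0$ by (b) if $\epsilon_0$ is small enough.
By (c),
\[
c_0|\xi|/2\le|y(\xi)-y(0)|\le\rho(f,f')+|P_gf'|+|P_gf| .
\]
Finally, $\|f-f'\|\le\|f-U_\xi^{-1}f\|+\rho(f,f')\le C|\xi|+\rho(f,f')$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:windows}]
(a) By the Cauchy--Schwarz inequality, $\chi(t,h)^2\le\int_{t+h\Omega^*}(U_{\gamma_0}f)^2$.
Integrating over $t$ gives at most $|\Omega^*|h_\bullet$.
The integral of $\dd h/h_\bullet$ over the scales in $\cD^+$ is at most $C(\log L)^d$.

(b) By Lemma \ref{lem:orbit}(a) and left invariance, the set $\{|\chi|>\beta\}$ has bounded measure.
Minkowski's inequality on this set gives the first term.
On its complement, we use that $Y_\gamma$ and $Y_{\gamma'}$ are independent when their windows are disjoint.
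In each coordinate, the overlapping pairs have measure at most
\[
CL\int_{1/C_0}^{C_0L}\!\int_{1/C_0}^{C_0L}\frac{h+h'}{h^2h'^2}\,\dd h\,\dd h'\le CL\log L .
\]
Taking the product over the coordinates gives the second term.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:weights}]
\emph{Regimes I and II.}
Here $\mu\to\infty$, $(1-2\beta)\mu\le\tau\le2\mu$, and
\[
a(\chi)=\bar\Phi(\tau-\mu\chi)-\bar\Phi(\tau)-\mu\chi\phi(\tau),\qquad
a''(\chi)=\mu^2(\tau-\mu\chi)\phi(\tau-\mu\chi).
\]
So $a$ is convex on $[-1,0]$, with $a(0)=a'(0)=0$.
Also $a'=\mu\{\phi(\tau-\mu\chi)-\phi(\tau)\}\ge0$ on $[0,1]$.
This proves nonnegativity and monotonicity.
For $\chi\ge1/2$, Mills' ratio gives $a(\chi)=(1+O(e^{-c\mu^2}))\bar\Phi(\tau-\mu\chi)$.
In particular,
\begin{equation}\label{eq:astar}
a_*\ge(C\mu)^{-1}\exp\{-(\tau-\mu+\beta\mu)_+^2/2\}.
\end{equation}
For $\chi\le1-3\beta$, Taylor's theorem at $0$ gives $a(\chi)\le C\mu^3\chi^2\exp\{-(\tau-\mu+3\beta\mu)^2/2\}$.
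This exponent is smaller than the one in \eqref{eq:astar} by at least $\beta^2\mu^2/2$, which proves (a).
Part (b) follows in regime I from $\tau-\mu\chi\le-\beta\mu/2$.
In regime II it follows from $|\bar\Phi^{(j)}(z)|\le C_j(1+z)^j\bar\Phi(z)$ for $0\le z\le2\mu$.
Part (c) is immediate, since $b=\kappa_k$.

For (d), put $u=k/\mu\ge1$.
Then $B(z)=k^m(2\pi)^{-m}\int\hat\kappa(\omega)e^{u^2|\omega|^2/2}e^{{\rm i}u\langle\omega,z\rangle}\dd\omega$.
Integration by parts gives, for every $q$,
\[
|B(z)|\le C_qk^mu^{2q}e^{u^2/2}(1+u|z|)^{-q}\le C_q'\mu^me^{u^2}(1+|z|)^{-q}.
\]
Since $1+\mu|y|\le(1+|\mu y+Z|)(1+|Z|)$, this implies the stated bound on $\E B(\mu y+Z)^2$, in both regimes.
Next, $\sigma^2(\chi)\le2\bar\Phi(\tau-\mu\chi)+C\mu^2\phi(\tau)^2$.
In regime I, this is bounded, and it is at most $e^{-c\mu^2}$ for $\chi\le1-3\beta$.
For $|\chi|\le\beta$ it is at most $Ce^{-(1-3\beta)^2\mu^2/2}$, while $N\le e^{\mu^2/(2(1+\eta))}$.
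Since $(1-3\beta)^2(1+\eta)>1$, the bounds on $\cV$ follow.

In regime II, \eqref{eq:astar} and $\mu\le\tau\le2\mu$ give
\[
\frac{\cV(1)}{a_*^2}\le N^{o(1)}e^{5\beta\mu^2}\Big\{e^{(\tau-\mu)^2/2}+Ne^{(\tau-\mu)^2-\tau^2/2}\Big\}.
\]
The expression in braces equals $N^r+N^{1-2r}$ for $r\le1/3$.
It equals $2N^{(1-r)^2/(4r)}$ for $1/3\le r\le1$, and $1+N^{1-r}$ for $r\ge1$.
In each case it is at most $2N^{\zeta(r)}$.
Since $r\le2$, we have $e^{5\beta\mu^2}\le N^{\eta/4}$ and $e^{2k^2/\mu^2}\le N^{\eta/4}$.
The product in (d) is therefore at most $N^{\zeta(r)+\eta/2+o(1)}a_*^2$.
This is at most $n^{1-c}a_*^2$, because $N^{\zeta(r)+\eta}\le n\le N^4$.

\emph{Regime III.}
Parts (a) and (b) follow directly from $a(\chi)=\chi^2((1+\chi)/2)^\Lambda$.
The derivatives of $\kappa$ in any unit direction are bounded by one constant, for all orders, because $\hat\kappa$ is supported in the unit ball.
So for $|y|\le1$,
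\[
|b(y)-\kappa_k(y)|\le Ck^m\frac{k^{\Lambda+1}}{(\Lambda+1)!}\le Ck^me^{-\Lambda},
\]
which proves (c).
For (d), we use
\[
\E\He_j(x+Z)^2=\sum_{l=0}^j\binom jl^2l!\,x^{2(j-l)}\le(j+x^2)^j .
\]
The coefficients of $a$ are nonnegative and sum to $1$.
The absolute values of the coefficients of $b$ sum to at most $Ck^me^{k\sqrt m}$.
Since $\mu\ge1$, Minkowski's inequality gives
\[
\sigma^2(\chi)\le(\Lambda+3)^{\Lambda+2},\qquad\E B(\mu y+Z)^2\le C^\Lambda(\Lambda+1)^\Lambda
\]
for $|\chi|\le1$ and $|y|\le1$.
Each of these bounds is $n^{\eta/12+o(1)}$.
Finally, $a_*\ge2^{-\Lambda-2}=n^{-o(1)}$ and $N\le n^{1-\eta/3}$.
The product in (d) is therefore at most $n^{1-\eta/6+o(1)}a_*^2$.
\end{proof}

\end{document}
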